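# Resolution Graphs of Cyclic Coverings

Claude

*Autonomous unpublished manuscript*

## (A Direct Proof of Némethi's Theorem)

**Abstract.** Let $f$ be an analytic germ on a normal surface singularity $(X,x)$, and let $X_{f,N}$ be the normalization of $\{z^N=f\}$. Némethi showed how to construct the embedded resolution graph of $(X_{f,N},z)$ from $N$ and the universal covering graph of $f$. We give a short, self-contained proof of this theorem in full generality. The nearby fiber of $f$ is embedded in a resolution of $X_{f,N}$, and the embedding itself induces the required isomorphism of graphs. The strings inserted along the edges come from one recursion in a lattice of rank two.

### Introduction.

The embedded resolution graph $\Gamma$ of a germ $f:(X,x)\to(\mathbb C,0)$ does not determine the resolution graphs of the coverings $X_{f,N}$. In [N], Némethi supplies the missing information by a graph $G$ with a $\mathbb Z$-action, which records the components of the pieces of the nearby fiber of $f$. His main theorem says that one obtains a resolution graph of $X_{f,N}$ by dividing $G$ by $N\mathbb Z$, inserting strings in the edges, and adding explicit decorations.

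The difficult point is the appearance of $G/N\mathbb Z$. In [N] it is reached by counting. The curves above an exceptional curve are counted by a representation of the fundamental group of the punctured curve. This is compared with a representation attached to a tubular neighborhood, and then with the one given by the Milnor fibration of the link. The edges are counted separately. Finally, vertices and edges are indexed by cyclic groups in order to match the adjacency relations.

We replace all of this by three inclusions of spaces, displayed in (3.5.1). They treat vertices and edges simultaneously, and they preserve adjacency because they are inclusions. The link and the representations are not needed, and the only fundamental group that occurs is that of a punctured disc.

The remaining ingredients are not new. As in [N], we construct the resolution by Jung's method and find the genera from Euler characteristics. The strings, which [N] quotes from the literature, are derived here by the standard toric method (cf. [F], [PP]). It is also classical that $z$ has the same fiber as $f$, with the monodromy raised to the power $N$; see (3.4) for earlier uses of this fact. No result of [N] is assumed.

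Section 1 contains the language of graphs. In Section 2 we define $\Gamma$ and $G$ and compute the strings. Section 3 contains the theorem and its proof.

## 1. Graphs of components

This section introduces the orbit graphs and the one topological fact which produces them. Greatest common divisors are written $(a,b)$ and $(a,b,c)$.

**1.1. Definition.** Let $\Gamma$ be a finite graph without loops. The letter $\sigma$ will stand for either a vertex or an edge of $\Gamma$. A *family over $\Gamma$* is a collection of spaces $A_\sigma$ with $A_e\subset A_v$ whenever $v$ is an endpoint of $e$. Its *graph of components* has the set $\pi_0(A_\sigma)$ above $\sigma$. A component of $A_e$ is an edge, and its endpoint above $v$ is the component of $A_v$ containing it.

Maps $A_\sigma\to B_\sigma$ which commute with the inclusions induce a morphism of the graphs of components. It is an isomorphism if it is bijective above every $\sigma$.

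**1.2. The orbit graph.** Let $G\to\Gamma$ be a graph over $\Gamma$ with a $\mathbb Z$-action preserving the fibers. We write $\mathrm{mod}_N(G)$ for the graph of $N\mathbb Z$-orbits of vertices and edges. If $\mathbb Z$ acts transitively on a fiber with $n$ elements, the corresponding fiber of $\mathrm{mod}_N(G)$ has $(n,N)$ elements.

**1.3. Lemma.** *Let $A$ be a manifold and $f:A\to\{0<|t|<r\}$ a locally trivial fibration. Fix $0<\tau<r$, put $F=f^{-1}(\tau)$, and let $h$ be the monodromy permutation of $\pi_0(F)$. Set $A_N=\{(y,z): f(y)=z^N\}$. Then $y\mapsto(y,\tau^{1/N})$ induces a bijection*
$$\pi_0(F)/\langle h^N\rangle\longrightarrow\pi_0(A_N).$$

*Proof.* First let $N=1$. By path lifting, every point of $A$ can be joined to $F$. Two components of $F$ can be joined in $A$ exactly when transport along some loop of the base, that is, some power of $h$, takes one to the other. For general $N$, apply this case to the pulled back fibration $z:A_N\to\{0<|z|<r^{1/N}\}$. Its fiber is $F$ and its monodromy is $h^N$. $\diamondsuit$

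## 2. The graphs of an analytic germ

Let $(X,x)$ be a normal surface singularity and $f:(X,x)\to(\mathbb C,0)$ a nonzero analytic germ. We do not assume that $f$ is reduced, and we put no condition on the link. The first subsection recalls the definitions of [N]. The second one contains the local computation.

### The graph $\Gamma$ and its covering $G$.

**2.1. The embedded resolution graph.** Fix an embedded resolution $Y\to X$ of $f$, and denote the pullback of $f$ again by $f$. Thus
$$\operatorname{div}(f)=\sum_v m_vD_v$$
is a normal crossing divisor on the smooth surface $Y$. As in [N], we assume that the exceptional curve is nonempty, that the $D_v$ are smooth, and that two of them meet at most once.

The graph $\Gamma=\Gamma(X,f)$ has a vertex $v$ for each $D_v$ and an edge $e$ for each node $D_e=D_v\cap D_w$. Components of the strict transform are drawn as arrowheads. Every vertex carries its multiplicity $m_v$. A non-arrowhead vertex $w$ also carries the genus $g_w$ and the self-intersection of $D_w$. Its set of neighbors is $\mathcal V_w$, and $\delta_w=\#\mathcal V_w$.

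At each node fix coordinates in which $f=\alpha^a\beta^b$. For an arrowhead $v$, we let $D_v$ denote a small closed disc around its node, inside this chart. Then every $D_\sigma$ is compact.

**2.2. Tubes.** Let $T_v$ be a thin open tubular neighborhood of $D_v$. It is a disc bundle over $D_v$, or over a slightly larger open disc if $v$ is an arrowhead. Near a node with $D_v=\{\alpha=0\}$, we take its fibers to be the discs $\{|\alpha|<\varepsilon,\ \beta=\text{const}\}$. For $e=(v,w)$ let $T_e$ be the bidisc $T_v\cap T_w$.

The boundary of $T_\sigma$ meets $\{f=0\}$ transversally and away from the nodes. At such a point $f=\alpha^a$ in suitable coordinates, so the nearby fibers of $f$ are transversal to the boundary too. Choose $r>0$ small, replace each $T_\sigma$ by $T_\sigma\cap\{|f|<r\}$, and put $T_\sigma^*=T_\sigma\setminus\{f=0\}$. By Ehresmann's theorem,
$$f:T_\sigma^*\longrightarrow\{0<|t|<r\}$$
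is a locally trivial fibration.

Since $|f|$ does not increase as one moves radially towards the core of a thin tube, $T_\sigma$ is still connected. Hence so is $T_\sigma^*$, because removing a curve does not disconnect a complex surface.

**2.3. The universal covering graph.** Fix $0<\tau<r$ and set $F_\sigma=T_\sigma\cap f^{-1}(\tau)$. By definition, $G=G(X,f)$ is the graph of components of the family $(F_\sigma)$, with $1\in\mathbb Z$ acting by the monodromy $h$. Put $n_\sigma=\#\pi_0(F_\sigma)$. The action on $\pi_0(F_\sigma)$ is transitive, by (1.3) with $N=1$.

Changing $\tau$ amounts to transport in the fibrations, and passing to thinner tubes only cuts annular collars off the $F_\sigma$. So $G$ does not depend on these choices, and we may take the tubes as thin as we wish.

### Strings.

**2.4. The string of $(a,b,N)$.** Let $a,b,N$ be positive integers with $(a,b,N)=1$, and put $d=(a,N)$. There are unique integers $\lambda,\mu_1$ with
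$$b+\lambda\,\frac ad=\mu_1\,\frac Nd,\qquad 0\le\lambda<\frac Nd.$$
If $\lambda=0$, put $s=0$. Otherwise expand
$$\frac{N/d}{\lambda}=[k_1,\dots,k_s]:=k_1-\cfrac1{k_2-\cfrac1{\ddots-\cfrac1{k_s}}},\qquad k_i\ge2.$$
Put $\mu_0=a/d$ and $\mu_{i+1}=k_i\mu_i-\mu_{i-1}$ for $1\le i\le s$. We denote by $Str(a,b;N)$ the chain of $s$ vertices of genus $0$, with self-intersections $-k_1,\dots,-k_s$ and multiplicities $\mu_1,\dots,\mu_s$.

**2.5. Lemma.** *Let $V=\{z^N=\alpha^a\beta^b\}\subset\mathbb C^3$, where $(a,b,N)=1$. There is a proper map from a smooth surface $M$ to $V$, biholomorphic over $\{z\ne0\}$, with the following properties.*

*a) On $M$ we have $\operatorname{div}(z)=\sum_{i=0}^{s+1}\mu_iC_i$, where $C_0,\dots,C_{s+1}$ is a normal crossing chain.*

*b) The curves $C_1,\dots,C_s$ are projective lines, and they are mapped to the origin.*

*c) The curves $C_0$ and $C_{s+1}$ are copies of $\mathbb C$, attached to the rest of the chain at $0$. They are mapped onto the axes $\{\alpha=z=0\}$ and $\{\beta=z=0\}$, respectively, by a positive power of the coordinate.*

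*Proof.* Consider the lattice
$$L=\{(p,q,\mu)\in\mathbb Z^3: ap+bq=N\mu\}.$$
Since $(a,b,N)=1$, the set $V\cap\{z\neq0\}$ is the subtorus $L\otimes\mathbb C^*$ of $(\mathbb C^*)^3$. Define $\nu_i=(p_i,q_i,\mu_i)\in L$ by
$$\nu_0=(N/d,\,0,\,a/d),\qquad \nu_1=(\lambda,\,d,\,\mu_1),\qquad \nu_{i+1}=k_i\nu_i-\nu_{i-1}.$$
On $L$ we have $d\mid bq$, hence $d\mid q$. The vectors of $L$ with $q=0$ are the multiples of $\nu_0$. So $\nu_0,\nu_1$ is a basis of $L$, and by the recursion so is every pair $\nu_i,\nu_{i+1}$.

The recursion also gives $p_{i-1}/p_i=[k_i,\dots,k_s]$. Together with $k_i\ge2$, this yields
$$p_0>p_1>\dots>p_{s+1}=0,\qquad 0=q_0<q_1<\dots<q_{s+1}.$$
Thus all $\mu_i$ are positive, and the cones spanned by the pairs $\nu_i,\nu_{i+1}$ subdivide the cone $\{p,q\ge0\}$ of $L\otimes\mathbb R$.

Let $M$ be the toric surface of this fan. We use only the basic dictionary of [F, Chapters 1–2]. Each cone spanned by a basis gives a chart $\mathbb C^2$. The complement of the torus is a chain with one curve $C_i$ for each ray, a projective line for an interior ray and an affine line for an extreme one. The map $(\alpha,\beta):M\to\mathbb C^2$ is proper, because the support of the fan is the whole preimage of the positive quadrant. Hence $M\to V$ is proper.

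In the $i$-th chart, with $C_i=\{\xi=0\}$ and $C_{i+1}=\{\eta=0\}$, we have
$$\alpha=\xi^{p_i}\eta^{p_{i+1}},\qquad \beta=\xi^{q_i}\eta^{q_{i+1}},\qquad z=\xi^{\mu_i}\eta^{\mu_{i+1}}.$$
These formulas and the inequalities above give a), b) and c). $\diamondsuit$

## 3. The resolution graph of $X_{f,N}$

Fix $N\ge1$, and let $X_{f,N}$ be the normalization of $\{z^N=f\}\subset X\times\mathbb C$. It may have several points above $x$. Its resolution graph then means the disjoint union of the graphs at these points.

**3.1. The construction** (cf. [N, Section 3]).

**Step 1.** Form $\mathrm{mod}_N(G)$. The vertices above arrowheads of $\Gamma$ are arrowheads.

**Step 2.** Give each vertex above $v$ the multiplicity $m_v/(m_v,N)$. Give each vertex above a non-arrowhead $w$ the genus $\tilde g_w$ defined by
$$(n_w,N)\,(2-2\tilde g_w)=(2-2g_w-\delta_w)\,(m_w,N)+\sum_{v\in\mathcal V_w}(m_v,m_w,N).$$

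**Step 3.** For each edge $e=(v,w)$ of $\Gamma$, put $t_e=(m_v,m_w,N)$. Insert the string $Str(m_v/t_e,\,m_w/t_e;\,N/t_e)$ in every edge above $e$, with its first vertex on the side of $v$. An empty string leaves the edge as it is.

**Step 4.** Give each non-arrowhead vertex of $\mathrm{mod}_N(G)$ the self-intersection $-m'/m$. Here $m$ is its multiplicity, and $m'$ is the sum, over the edges issuing from it after Step 3, of the multiplicities at their other ends.

**3.2. Theorem** (Némethi). *a) The graph constructed in (3.1) is an embedded resolution graph of $z$ on $X_{f,N}$.*

*b) Without its arrowheads and multiplicities, it is a resolution graph of $X_{f,N}$.*

*In particular, both graphs are determined by $G\to\Gamma$ and $N$.*

**3.3. Example.** Let $f$ be the ordinary plane cusp and $N=4$. The graph $\Gamma$ has a central vertex of multiplicity $6$, joined to two leaves of multiplicities $2$ and $3$ and to an arrowhead. Above these leaves $G$ has two and three leaves, while $\mathrm{mod}_4(G)$ has two and one. Each of the four edges of $\mathrm{mod}_4(G)$ receives a single $(-2)$-vertex. All genera vanish. The center has self-intersection $-3$, and the leaves have $-2,-2,-1$. Two blow-downs give the graph $E_6$, as expected.

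**3.4. Remark.** The relation between the covering and $h^N$ is used in the last part of [N], after the theorem is proved, to study Jordan blocks. It also underlies the work of Pichon [P] and Luengo–Pichon [LP], where the link of the covering is described through the Nielsen theory of the monodromy. The proof below uses only the action of $h^N$ on components, and it works directly on the resolution.

The analogous problem for tame base change of curves is studied by Martínez-Marín [M], building on local results of Halle and Nicaise. There the graph covering is not part of the data, and the possible coverings are classified. The graph $G$ itself is attributed in [N] to Du Bois and Michel.

**3.5. Proof of Theorem (3.2).**

**(a) The resolution.** Put $Y'=\{z^N=f\}\subset Y\times\mathbb C$. Over $\{f\ne0\}$ this is an unramified covering of $Y$.

Near a point of $D_v$ which is not a node, write $f=\alpha^{m_v}$ and $d=(m_v,N)$. Then $Y'$ has $d$ branches
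$$z^{N/d}=\zeta\,\alpha^{m_v/d},\qquad \zeta^d=1.$$
The Galois group, which multiplies $z$ by $N$-th roots of unity, permutes them transitively. Each is normalized by $\alpha=\xi^{N/d}$, $z=\text{const}\cdot\xi^{m_v/d}$. So here the normalization of $Y'$ is smooth, its curve $\{z=0\}$ is an unramified covering of $D_v$ of degree $(m_v,N)$, and $z$ vanishes on it to order $m_v/(m_v,N)$.

Near the node of $e=(v,w)$, write $t=t_e$. Then $Y'$ has $t$ branches
$$z^{N/t}=\zeta\,\alpha^{m_v/t}\beta^{m_w/t},\qquad \zeta^t=1,$$
which are disjoint outside $\{z=0\}$. After rescaling $z$, each is resolved by (2.5). Away from the node, the disjoint union of these resolutions is smooth, finite and bimeromorphic over $Y'$, so there it is the normalization.

The local pieces therefore glue to a smooth surface $Z$ with a proper map $\pi:Z\to Y$. The function $z$ has normal crossings on $Z$, and $Z\setminus\{z=0\}=Y'\setminus\{z=0\}$. The map $Z\to\{z^N=f\}\subset X\times\mathbb C$ is proper, bimeromorphic, and finite over $X\setminus\{x\}$. So it lifts to an embedded resolution $Z\to X_{f,N}$ of $z$.

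Call a component of $\{z=0\}$ *principal* if $\pi$ does not contract it. The principal curves above a given $D_v$ are smooth and disjoint. If $v$ is an arrowhead, they are discs, namely the branches of the strict transform above $D_v$.

By (2.5), the components of $\pi^{-1}(D_e)$ are $t_e$ strings, an empty string being a point. Each joins one principal curve above $D_v$ to one above $D_w$. Hence each component of $\pi^{-1}(D_v)$ consists of one principal curve with its attached strings. Let $H$ be the graph of components of the family $(\pi^{-1}(D_\sigma))$. We have shown that the dual graph of $\{z=0\}$ is $H$ with the strings of Step 3 inserted.

**(b) The graph $H$ is $\mathrm{mod}_N(G)$.** The finitely many compact components of $\pi^{-1}(D_\sigma)$ have disjoint open neighborhoods. As $\pi$ is proper, we may take the tubes so thin that $\pi^{-1}(T_\sigma)$ lies in the union of these neighborhoods, for every $\sigma$. Consider the inclusions
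$$F_\sigma\ \overset{i_1}{\hookrightarrow}\ \pi^{-1}(T_\sigma^*)\ \overset{i_2}{\hookrightarrow}\ \pi^{-1}(T_\sigma)\ \overset{i_3}{\hookleftarrow}\ \pi^{-1}(D_\sigma),\tag{3.5.1}$$
where $i_1(y)=(y,\tau^{1/N})$. We examine their effect on $\pi_0$.

- The map $i_1$ induces the quotient by $h^N$. This is (1.3) for $A=T_\sigma^*$.
- The map $i_2$ induces a bijection, because its image is the complement of a curve in a smooth complex surface.
- The map $i_3$ induces an injection, by the choice of the tubes. It also induces a surjection. Indeed, a component $W$ of $\pi^{-1}(T_\sigma)$ contains a component of the unramified covering of the connected space $T_\sigma^*$, so $\pi(W)\supset T_\sigma^*$. By properness, $\pi(W)$ is closed in $T_\sigma$. Hence it equals $T_\sigma$ and contains $D_\sigma$.

All three maps commute with the inclusions from edges to vertices. By (1.1), they give an isomorphism $\mathrm{mod}_N(G)\cong H$ over $\Gamma$.

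**(c) The decorations.** The multiplicities were found in (a) and (2.5), and the curves in the strings are rational.

For a non-arrowhead $w$, let $\tilde D_w$ be the union of the principal curves above $D_w$. It is a covering of degree $(m_w,N)$ away from the $\delta_w$ nodes, and it has $(m_v,m_w,N)$ points above $D_v\cap D_w$. So $\chi(\tilde D_w)$ is the right-hand side of the formula in Step 2. By (b) and (1.2), $\tilde D_w$ has $(n_w,N)$ components. They have the same genus, since the Galois group permutes the sheets transitively. This genus is therefore $\tilde g_w$.

Finally, $\operatorname{div}(z)\cdot C=0$ for every compact curve $C\subset Z$. For a principal curve this is Step 4. For a curve $C_i$ of a string it gives
$$C_i^2=-\frac{\mu_{i-1}+\mu_{i+1}}{\mu_i}=-k_i.$$
This proves part a) of the theorem. Part b) follows, because the exceptional curves of $Z\to X_{f,N}$ are exactly those represented by the non-arrowhead vertices. $\diamondsuit$

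**3.6. Remark.** The isomorphism in (b) also identifies the Galois action. A path $y_\theta$ in $T_\sigma^*$ with $f(y_\theta)=\tau e^{2\pi i\theta}$, $0\le\theta\le1$, lifts to the path $(y_\theta,\tau^{1/N}e^{2\pi i\theta/N})$. Hence the action of $h$ on $\mathrm{mod}_N(G)$ corresponds to the action of $z\mapsto e^{-2\pi i/N}z$ on $H$.
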